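\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}

\title{Strict Gorenstein Liaison of Points \\
by Riemann--Roch on One Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hartshorne proved that $n$ general points on a nonsingular cubic surface can
be joined to one point by strict Gorenstein links. We give a short proof that
treats all $n$ alike and needs no general position. It takes place on a single
complete intersection curve through the points, and rests on Riemann--Roch and
adjunction. The same proof shows that every finite set of points in $\PP^3$
lies in the strict Gorenstein liaison class of a point.
\end{abstract}

A central question of liaison theory is whether every arithmetically
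Cohen--Macaulay (ACM) scheme is {\em glicci}, meaning that a chain of
Gorenstein links joins it to a complete intersection \cite{KMMNP}, \cite{M}.
Hartshorne \cite{H} tested the question on points in $\PP^3$. His principal
theorem on them \cite[2.4]{H} says that, for every $n$, a set of $n$ general
points on a nonsingular cubic surface lies in the strict Gorenstein liaison
class of a point. It follows that $n\le 19$ general points of $\PP^3$ are
glicci. His proof links general sets to general sets on four families of ACM
curves. It uses tables of links for $n\le 17$, and an induction with six
numerical ranges for larger $n$.

Hartshorne, Sabadini and Schlesinger \cite{HSS} reproved the consequence for
$n\le 19$, and showed that $56$ or more general points admit no strictly
descending link. Eisenbud, Hartshorne and Schreyer \cite{EHS} proved by
computer, in characteristic zero, that $n$ general points are glicci for
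$n\le 33$ and $n=37,38$. In a recent preprint, Somasundaram \cite{S} shows
that all zero-dimensional subschemes of $\PP^N$ are glicci. He uses
filtrations of maximal Cohen--Macaulay modules, extending the theory of
Casanellas, Drozd and Hartshorne \cite{CDH}. These theorems of \cite{EHS} and
\cite{S} allow arbitrary Gorenstein links, so as stated they do not include
Hartshorne's theorem on strict ones.

Here we prove Hartshorne's theorem for every finite set of points on the cubic
surface, in any characteristic, with all links strict and on the surface
(2.5). We put the points on one nonsingular hypersurface section $C$, and show
that adding any of them to a divisor on $C$ preserves the property of being
linked to a point. Riemann--Roch supplies the link (2.1), and an intersection
number shows that it is strict (2.2). No tables, classification of ACM curves,
or general position arguments are needed. The proof applies equally to any
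finite set in $\PP^3$ (2.6).

The closest earlier work is \cite{CDH}. Our argument was suggested by its
Proposition~3.4, which uses liaison to remove a rank two ACM sheaf from a
resolution. Lemma~2.2 below is a concrete counterpart of its Proposition~2.10
and Example~2.12, where the rank two sheaves of a point on a line, and of two
points on a conic, of a cubic surface are shown to be extensions of ACM line
bundles. We use none of those results. The identity behind Lemma~2.1 is the
classical one from the proof of the Weierstrass gap theorem.

\section{Definitions and Standard Facts}

The ground field is algebraically closed. Let $X\subseteq\PP^3$ be a
nonsingular surface of degree $d$, and let $H$ denote the hyperplane class,
so that $K_X\sim cH$ with $c=d-4$. A {\em curve} on $X$ is a nonzero effective
divisor $D$. The sequence
$0\to\OO_{\PP^3}(-d)\to\II_D\to\OO_X(-D)\to 0$ shows that
\begin{equation}
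D \mbox{ is ACM} \iff H^1(\OO_X(tH-D))=0 \mbox{ for all } t\in{\mathbb Z}.
\tag{$*$}
\end{equation}

Every curve $D$ on $X$ is locally Gorenstein, so it satisfies the condition
$G_1$ required in \cite[\S1]{H}, and its zero-dimensional subschemes are
effective generalized divisors \cite[\S2]{GD}. If $W\subseteq Y$ are two of
these and $Y$ is Cartier, then $Y-W$ is the subscheme with ideal $\II_Y:\II_W$.
Thus {\em the residual scheme $Y-W$ depends only on the schemes
$W\subseteq Y$, and not on the curve used to compute it}.

If $D$ is ACM, every nonzero $Y\in|mH-K_D|$, $m\in{\mathbb Z}$, is
arithmetically Gorenstein \cite[4.2.8]{M}. Following \cite[\S1]{H}, we then say
that nonempty schemes $W\subseteq Y$ and $Y-W$ are {\em strictly linked} on
$X$. These links generate {\em strict Gorenstein liaison} on $X$. A scheme in
the class of a point is in particular glicci.

We also need a familiar form of Bertini's theorem (cf.\ \cite{KA}).

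\head{Lemma 1.1.} {\em Let $\Lambda$ be a finite set in $V=X$, or a finite
union of disjoint lines in $V=\PP^3$. For $a\gg 0$, a general form of degree
$a$ vanishing on $\Lambda$ cuts out a nonsingular irreducible divisor on $V$.}

\head{Proof.} Take $a$ larger than the degrees of a set of generators of the
ideal of $\Lambda$. For these forms, a singularity at a given point $x$ imposes
$\dim V+1$ independent linear conditions if $x\notin\Lambda$, and
$2>\dim\Lambda$ conditions if $x\in\Lambda$. So the general divisor is
nonsingular. It is connected, being a complete intersection of positive
dimension.

\section{Points on a Surface in $\PP^3$}

Let $C\in|aH|$ be a nonsingular curve on $X$ of degree at least $3$. It is a
complete intersection, and $K_C\sim(a+c)H$.

\head{Lemma 2.1.} {\em Let $P\in C$, and let $A$ and $\Delta$ be divisors on
$C$ with $\deg\Delta>0$. Then there are an integer $j$ and effective divisors
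$W,W'$ (possibly zero), neither containing $P$, such that}
\[
W\sim A+j\Delta,\qquad W+W'\sim K_C+\Delta+P.
\]

\noindent
{\bf Proof.} For a divisor $E$ put $\epsilon(E)=h^0(E)-h^0(E-P)$. This is $1$
if some member of $|E|$ avoids $P$, and $0$ otherwise. Subtracting the
Riemann--Roch formulas for $E$ and $E-P$ gives
\[
\epsilon(E)+\epsilon(K_C+P-E)=1.
\]
Since $\epsilon$ vanishes in negative degree, $\epsilon(A+j\Delta)$ is $0$ for
$j\ll 0$ and $1$ for $j\gg 0$. So we can choose $E=A+j\Delta$ with
$\epsilon(E)=1$ and $\epsilon(E-\Delta)=0$. The second equality says that
$\epsilon(K_C+\Delta+P-E)=1$. Take $W\in|E|$ and $W'\in|K_C+\Delta+P-E|$
avoiding $P$.

\head{Lemma 2.2.} {\em Let $P\in C$, and suppose that either}
\begin{itemize}
\item[a)] {\em $P$ lies on a line $\Gamma\subseteq X$, and $\Delta=H$; or}
\item[b)] {\em $P$ lies on a nonsingular conic $\Gamma\subseteq X$, and
$\Delta$ is a point $Q\ne P$ of $C\cap\Gamma$.}
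\end{itemize}
{\em Then every nonzero $Y\in|K_C+\Delta+P|$ avoiding $P$ is a member of
$|mH-K_D|$, for some integer $m$ and some {\em ACM} curve $D$ on $X$.}

\head{Proof.} Define an effective divisor $R$ on $C$ and an integer $b$ by
\[
\begin{array}{lll}
\Gamma|_C=P+R, & b=a+c+1 & \mbox{in case a),}\\
\Gamma|_C=P+Q+R, & b=a+c & \mbox{in case b).}
\end{array}
\]
In both cases $Y+R\sim(bH+\Gamma)|_C$. The plane curve $\Gamma$ is ACM, so
$(*)$ and Serre duality give $H^1(\OO_X(bH+\Gamma-C))=0$. Hence $Y+R$ is cut
out on $C$ by a curve $D\in|bH+\Gamma|$. This curve is ACM, again by $(*)$.

If $D$ contained $\Gamma$, we would have $Y+R\ge P+R$, whereas $Y$ avoids $P$.
So $D\cap\Gamma$ is finite. Adjunction gives $(cH+\Gamma)\cdot\Gamma=-2$, and
therefore
\[
D\cdot\Gamma=(b-c)\deg\Gamma-2=\deg R,
\]
the common value being $a-1$ in case a) and $2a-2$ in case b). Since $R$ is a
subscheme of both $D$ and $\Gamma$, it follows that $D\cap\Gamma=R$ as schemes.

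Now $Y$ is the residual of $R$ in $C\cap D$. Computing that residual on $D$,
we find $Y=C|_D-\Gamma|_D$. As $K_D\sim((b+c)H+\Gamma)|_D$, this gives
$Y\in|(a+b+c)H-K_D|$.

\bigskip
Call a nonzero effective divisor on $C$ {\em good} if it is in the strict
Gorenstein liaison class of a point on $X$. Write $A\equiv A'$ if $A-A'$ is
linearly equivalent to an integer multiple of $H$. Every divisor is congruent
to a nonzero effective one. Since $K_C\equiv 0$, two nonzero effective divisors
with $W\equiv-W'$ are strictly linked on $C$ itself. If instead $W\equiv W'$,
both are linked to any nonzero effective divisor congruent to $-W$. In either
case, $W$ is good if and only if $W'$ is.

Let $G$ be the set of divisors on $C$ that are congruent to $0$ or to a good
divisor. (Including $0$ lets us avoid links to the empty scheme.) Then $G=-G$,
every point of $C$ belongs to $G$, and every effective $W\in G$ with
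$W\not\equiv 0$ is good. Call a divisor $\Delta$ a {\em period} if
$G+\Delta=G$. The periods form a group containing $H$.

\head{Proposition 2.3.} {\em Let $P$ and $\Delta$ be as in {\em (2.2)}. If
$\Delta$ is a period, then so is $P$.}

\head{Proof.} Given $A\in G$, take $j,W,W'$ as in (2.1). Then $W\in G$, because
$\Delta$ is a period. We claim that $W'\in G$. This is clear if $W'\equiv 0$,
and also if $W\equiv 0$, for then $W'\equiv P+\Delta$. Otherwise $W$ is good
and $W'$ is nonzero. By (2.2), the scheme $Y=W+W'$ links them strictly on $X$,
so $W'$ is good. This proves the claim.

Since $W'\equiv P-A+(1-j)\Delta$, we have shown that $P-A\in G$ for all
$A\in G$. As $G=-G$, both $A+P$ and $A-P$ lie in $G$ for all $A\in G$.

\head{Theorem 2.4.} {\em Let $X$ be a nonsingular surface in $\PP^3$, and let
$Z\subseteq X$ be a nonempty finite set. Suppose that each point of $Z$ lies
on a line of $X$, or on a nonsingular conic of $X$ that meets a line of $X$.
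Then $Z$ is in the strict Gorenstein liaison class of a point on $X$.}

\head{Proof.} For each $P\in Z$ lying on no line of $X$, choose such a conic,
and a point $Q_P$ where it meets a line of $X$; thus $Q_P\ne P$. By (1.1) we
can take $C$ through $Z$ and all the $Q_P$, with $\deg C>\deg Z$.

Since $H$ is a period, case a) of (2.3) shows that every point of $C$ on a
line of $X$ is a period. This includes the $Q_P$, so case b) shows that the
remaining points of $Z$ are periods. Hence their sum $Z$ is a period, and
$Z\in G$ because $0\in G$. Finally $Z\not\equiv 0$, since $0<\deg Z<\deg C$.
So $Z$ is good.

\head{Corollary 2.5} (Hartshorne \cite[2.4]{H} for general points). {\em Every
nonempty finite set on a nonsingular cubic surface $S\subseteq\PP^3$ can be
joined to a point by strict Gorenstein links on $S$.}

\head{Proof.} Fix a line $L\subseteq S$. For $P\in S\setminus L$, the plane
through $P$ and $L$ cuts $S$ in $L$ and a conic through $P$. If the conic is
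singular, $P$ lies on a line of $S$. If not, $P$ lies on a nonsingular conic
meeting $L$. So (2.4) applies.

\head{Corollary 2.6.} {\em Every nonempty finite set in $\PP^3$ can be joined
to a point by strict Gorenstein links. In particular it is glicci.}

\head{Proof.} Choose disjoint lines, one through each point. By (1.1) they lie
on a nonsingular surface $X$, and (2.4) applies.

\head{Remark 2.7.} Two points of a line or of a nonsingular conic, distinct or
not, are strictly linked by their sum, which lies in $|-K|$. In the proof of
(2.5), every point of $S$ is thus linked to a point of $L$, and also to itself.
So in (2.5) we may prescribe the final point and take the number of links to be
even. The same holds in (2.6), using lines of $\PP^3$.

\head{Example 2.8.} Let $X$ be a cubic surface and $a=2$, so that $C$ is a
canonical curve of genus $4$. In case a) of (2.2), the scheme $Y\in|2H+P|$ has
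degree $13$, and is $3H-K$ on a curve of degree $7$ and genus $5$. In case b),
the scheme $Y\in|H+P+Q|$ has degree $8$, and is $2H-K$ on a curve of degree $5$
and genus $2$. Both types occur in the first table in the proof of
\cite[2.4]{H}.

\section{Conclusion}

Corollaries 2.5 and 2.6, with Remark~2.7, contain the statements (2.3)--(2.6)
of \cite{H}. They also apply to the twenty general points proposed as a
counterexample in \cite[2.8]{H}. Those points were already known to be glicci
\cite{EHS}, \cite{S}; we now see that strict links suffice.

The proof is short because it makes no attempt to keep the intermediate schemes
small or general. They may be nonreduced and of large degree, and the curves
$D$ may be singular, as the definition of a strict link permits. For the same
reason the method does not address the separate results of \cite{H} on
{\em ascending} biliaisons, and we make no claim about the curves in $\PP^4$
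studied there.

\end{document}
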